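\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=460truept,totalheight=620truept]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BH}{S_{\rm BH}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Entanglement Entropy at Large-N\\[2mm] with All Islands Included}\\[10mm]
{\bf Abstract}
\end{center}
\noindent
We carry out the full minimisation in the island formula for $N$ NS5-branes and for their Little String Theory limit. The islands may have any number of components and need not be symmetric or close to the horizon. For general conformal matter, the large-N suppression of the radiation entropy holds exactly up to the Page time, which is linear in $N$ at fixed energy density. Island saddles exist much earlier, from $t\simeq\frac12\sqrt N\,l_s\log \BH$, but do not contribute. For free fermions we prove that every saddle is a single interval, apart from spurious ones stuck to the edge of the radiation, and we determine when the first one appears.

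\section{Motivations}

The throat of $N$ near-extremal NS5-branes is a two-dimensional black hole whose temperature is fixed by $N$ alone \cite{MS}. It is dual to Little String Theory (LST) at the Hagedorn temperature \cite{ABKS}. Talavera \cite{Tal} applied the island formula \cite{Pen,AEMM,AMMZ,AMM} to this system. He found that the entropy of the radiation first grows at the suppressed rate $c/(3\sqrt N l_s)$, and that at late times there is an island whose contribution is not suppressed. The two regimes were studied with separate expansions, for one left-right symmetric interval near the horizon.

The formula asks for more than this, namely the minimum over \emph{all} saddles. The calculations we know for this geometry \cite{Gaut,AI,HSS,KKT} keep one symmetric interval, and so do the general treatments of eternal black holes \cite{He,Tian,Matsuo}. The late-time entropy of that interval is well understood, including its $1/\BH$ correction \cite{He}. Matsuo \cite{Matsuo} has argued that a symmetric interval can dominate only when its two ends decouple. In \cite{KKT} it is inferred from the shape of the resulting curve that further islands are subdominant. The issue is not a formality: we shall see that, taken literally, the minimum over all saddles can be $-\infty$.

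The aim of this note is to do the minimisation. Let $\kappa$ be the surface gravity, equal to $1/(\sqrt N l_s)$ in LST, and let $s=6\BH/c\gg1$. We obtain three results.
\begin{enumerate}
\item For general conformal matter, among all saddles on which the semiclassical entropy makes sense, the minimum is the empty set or one specific interval. Hence
\[
S(t)-S(0)=\frac c3\log\cosh\kappa t
\]
holds \emph{exactly} until the Page time $t_P\simeq s/\kappa$, and we find the entropy after $t_P$ with a controlled error.
\item Apart from saddles stuck to the edge of the radiation, there is no island of any shape before a time $t_*=[\log s+O(1)]/2\kappa$, and there is always one afterwards.
\item For free fermions, the matter used in \cite{Tal}, these saddles are always connected. We compute the $O(1)$ term in $t_*$.
\end{enumerate}
The estimates are uniform in $N$ and hold with or without the decoupling limit.

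Our starting inequality is a two-dimensional case of the ``quantum normal'' conditions of Hartman, Jiang and Shaghoulian \cite{HJS}, which build on \cite{Pen}. The new steps are to iterate it along the island and to combine it with two conformal sum rules.

\section{NS5-branes and LST backgrounds}

We use the string frame background of \cite{Tal}. With $y=r/r_0$ and $b^2=Nl_s^2/r_0^2$,
\begin{equation}\label{ns5}
ds^2=-(1-y^{-2})\,dt^2+d\vec x_5^{\,2}+r_0^2\Big(1+\frac{b^2}{y^2}\Big)\Big(\frac{dy^2}{1-y^{-2}}+y^2d\Omega_3^2\Big),\qquad e^{2\phi}=g_s^2\Big(1+\frac{b^2}{y^2}\Big).
\end{equation}
The surface gravity and the entropy are
\begin{equation}\label{thermo}
\kappa=\frac1{\sqrt{r_0^2+Nl_s^2}},\qquad \BH=\frac{V_5\,\mathcal E}{(2\pi)^4\,l_s^6\,\kappa},\qquad \mathcal E=\frac{r_0^2}{g_s^2l_s^2}.
\end{equation}
LST is the limit $r_0,g_s\to0$ at fixed energy density $\mathcal E$. We treat both models at once through the parameter $\gamma=1/(1+b^2)\in[0,1]$. The value $\gamma=0$ is LST.

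\subsection{Kruskal coordinates}

In the right exterior set $u=\sqrt w\,e^{-\kappa t}$ and $v=\sqrt w\,e^{\kappa t}$, so that $w=uv$. The $(t,y)$ part of \eqref{ns5} becomes $\Omega^2(w)\,du\,dv$, where, with $z=\sqrt{1+\gamma(y^2-1)}$,
\begin{equation}\label{kruskal}
w=2(2+\gamma)(y^2-1)\frac{e^{2z-2}}{(1+z)^2},\qquad
\Omega^2=\frac{(1+z)^2e^{2-2z}}{2(2+\gamma)\kappa^2y^2},\qquad \alpha=y^2z .
\end{equation}
Here $\alpha$ is the Einstein frame area in units of the horizon area. As a function of $w$ it is increasing, with $\alpha(0)=\alpha'(0)=1$. The interior is $w<0$. For LST, $\alpha=y^2=1+w$ and $\Omega^2=Nl_s^2/(1+w)$.

The radiation is collected at $y\geq y_2$, for a fixed $y_2\geq2$. We write $B^2=w(y_2)$, so $\alpha(B^2)\geq4$. Let $c$ be the central charge and $\epsilon$ the ultraviolet cutoff. The geometry will enter only through
\begin{equation}\label{G}
G(w)=s\,\alpha(w)+\log\frac{\Omega(w)}\epsilon,\qquad s=\frac{6\BH}c,\qquad \lambda=sB^2 .
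\end{equation}
Throughout, $s$ is large and $\ell=\log(\Omega(0)/\epsilon)$ lies in $[0,s/20]$. The symbols $O(\cdot)$ and $o(1)$ refer to large $s$. They may depend on $y_2$ and on the matter theory, but not on $t$, $N$, $\gamma$, $\epsilon$ or the island.

We only allow island endpoints with $s\alpha\geq1$. This removes the neighbourhood of the singularity where the area term is less than $c/6$. In the allowed region $sy^2z\geq1$ and $sy^2\geq1$, so
\[
\frac{dG}{dy^2}=sz-\frac1{2y^2}+\frac{s\gamma y^2}{2z}-\frac\gamma{2(1+z)}\geq\frac{sz}2,\qquad
\frac{dw}{dy^2}=2(2+\gamma)\frac{z\,e^{2z-2}}{(1+z)^2}.
\]
For $w\leq B^2$ we have $z\leq y_2$, and therefore
\begin{equation}\label{mu}
G'(w)\geq\mu s,\qquad \mu=\tfrac1{12}(1+y_2)^2e^{2-2y_2}.
\end{equation}
Also $G'=s+O(1)$ and $G''=O(s)$ whenever $w=O(1/s)$.

\section{Entanglement Entropy}

Put $\tau=\kappa t\geq0$. The radiation region $\chi$ consists of two half-lines ending at
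\[
x_L=(-v_\chi,-u_\chi),\qquad x_R=(u_\chi,v_\chi),\qquad u_\chi=Be^{-\tau},\quad v_\chi=Be^{\tau}.
\]
An island with $n$ components is $I=[x_1,x_2]\cup\dots\cup[x_{2n-1},x_{2n}]$. Set $x_0=x_L$, $x_{2n+1}=x_R$, $u_{ik}=u_k-u_i$ and $v_{ik}=v_k-v_i$. Spacelike separation means that both $u_i$ and $v_i$ increase with $i$. In particular $w_i<B^2$ for the island endpoints.

As in \cite{Tal}, the matter is a two-dimensional conformal field theory (CFT) in the Hartle--Hawking state, which is the vacuum of the $(u,v)$ plane. We measure entropies in units of $c/6$. The matter entropy of a union of intervals $A$ is then
\[
\sigma_m(A)=\F(A)+\sum_{\partial A}\log\frac\Omega\epsilon ,
\]
where $\F$ is the flat space expression. We assume the following standard properties \cite{CC,CH,CCT}.
\begin{itemize}
\item[(i)] $\F$ is continuously differentiable in the endpoints and is M\"obius covariant in $u$ and in $v$. For one interval it equals $\log(\Delta u\,\Delta v)$.
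\item[(ii)] Complementary regions have equal entropy, and strong subadditivity holds.
\item[(iii)] Distant intervals decouple. By (i), the mutual information of $[x_0,x_1]$ and $[x_2,x_3]$ is a function $\I(\eta_u,\eta_v)$ of
\[
\eta_u=\frac{u_{01}u_{23}}{u_{12}u_{03}},\qquad \eta_v=\frac{v_{01}v_{23}}{v_{12}v_{03}} .
\]
We assume that $\I$, $J_u=\eta_u\partial_{\eta_u}\I$ and $J_v=\eta_v\partial_{\eta_v}\I$ tend to zero as $(\eta_u,\eta_v)\to(0,0)$.
\end{itemize}
By (ii), $J_u,J_v\geq0$. We write $j(\eta)$ for the supremum of $J_u$ and $J_v$ over $\eta_u,\eta_v\leq\eta$. For free fermions \cite{CFH},
\begin{equation}\label{ff}
\F(\chi\cup I)=\sum_{0\leq i<k\leq 2n+1}(-1)^{k-i+1}\log(u_{ik}v_{ik}),\qquad \I=\log[(1+\eta_u)(1+\eta_v)],
\end{equation}
and $j(\eta)=\eta/(1+\eta)$.

The generalised entropy is the area term $\sigma_A=s\sum_{i=1}^{2n}\alpha(w_i)$ plus $\sigma_m(\chi\cup I)$. With $\Omega_\chi=\Omega(B^2)$,
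\begin{equation}\label{sigma}
\sigma=\sum_{i=1}^{2n}G(w_i)+\F(\chi\cup I)+2\log\frac{\Omega_\chi}\epsilon .
\end{equation}
Writing $g_i=G'(w_i)$, a saddle is a real solution of
\begin{equation}\label{saddle}
g_iv_i=-\partial_{u_i}\F,\qquad g_iu_i=-\partial_{v_i}\F,\qquad i=1,\dots,2n .
\end{equation}
The island formula sets $S(\chi)$ equal to $c/6$ times the least value of $\sigma$ on the saddles.

\subsection{Entanglement entropy for a single interval}

With no island the complement of $\chi$ is one interval, and
\begin{equation}\label{empty}
S_\emptyset(t)=\frac c6\sigma_\emptyset=\frac c3\log\Big(\frac{2B\Omega_\chi}\epsilon\cosh\kappa t\Big).
\end{equation}
Its late-time slope $c\kappa/3$ reproduces the two rates of \cite{Tal}, for $b\gg1$ and $b\ll1$.

\subsection{Entanglement entropy for any number of intervals}\label{any}

The interval $A=[x_{i-1},x_i]$ is a component either of $\chi\cup I$ or of its complement, and these have the same entropy. Let $C$ be the union of the other components. If $A$ is enlarged to $A'$, strong subadditivity gives $\F(A'\cup C)-\F(A\cup C)\leq\F(A')-\F(A)$. For an infinitesimal displacement of $u_i$ this reads $\partial_{u_i}\F\leq1/u_{i-1,i}$. The interval $[x_i,x_{i+1}]$ gives $-\partial_{u_i}\F\leq1/u_{i,i+1}$ in the same way. Every saddle therefore obeys (cf.\ \cite{HJS})
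\begin{equation}\label{force}
-\frac1{u_{i-1,i}}\leq g_iv_i\leq\frac1{u_{i,i+1}},\qquad
-\frac1{v_{i-1,i}}\leq g_iu_i\leq\frac1{v_{i,i+1}} .
\end{equation}

\subsubsection{Depth behind the horizon}

An endpoint deep in the interior would have a small area, so we first bound the depth $D_i=\max(0,-w_i)$. Suppose $u_i<0<v_i$. The opposite case follows by exchanging $u$ and $v$. From \eqref{force} and \eqref{mu},
\[
D_i\leq\frac1{\mu s}-u_{i+1}v_i,\qquad D_i\leq\frac1{\mu s}-u_iv_{i-1}.
\]
If $u_{i+1}\geq0$ then $-u_{i+1}v_i\leq0$, and otherwise $-u_{i+1}v_i\leq-u_{i+1}v_{i+1}$. In both cases $-u_{i+1}v_i\leq D_{i+1}$. Likewise $-u_iv_{i-1}\leq D_{i-1}$. Thus $D_i\leq D_{i\pm1}+1/(\mu s)$ for every $i$. Since $D_0=D_{2n+1}=0$,
\begin{equation}\label{depth}
w_i\geq-\frac{\min(i,\,2n+1-i)}{\mu s}.
\end{equation}
So the two outermost endpoints on each side each contribute at least $s-O(1)$ to $\sigma_A$, however many components the island has.

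\subsubsection{Attached and detached saddles}

Write $x_{2n}=(pu_\chi,qv_\chi)$ with $p,q<1$, and let $P=\max(p,q)$ and $P_-=\min(p,q)$. The upper bounds in \eqref{force} give
\[
g_{2n}B^2P(1-P_-)\leq1 .
\]

If $P\geq1/2$, then both $1-p$ and $1-q$ are at most $2/(\mu\lambda)$. The endpoint lies within a proper distance $O(1/\kappa s)$ of the radiation, and it contributes at least $4s-O(1)$ to $\sigma_A$. We call a saddle \emph{attached} if this happens at either end. The known extra solution next to the bath \cite{He,Matsuo} is of this type.

If $P<1/2$, then $P\leq2/(\mu\lambda)$. When $P>0$, this and \eqref{depth} give $w_{2n}=O(1/s)$, so $g_{2n}=s+O(1)$. Using the inequality once more, we find $P<\bar p$ for a fixed number $\bar p=(1+O(1/s))/\lambda$.

The left end is treated in the same way. All endpoints of a saddle that is not attached, which we call \emph{detached}, therefore satisfy
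\begin{equation}\label{diamond}
-\bar p\,v_\chi<u_i<\bar p\,u_\chi,\qquad-\bar p\,u_\chi<v_i<\bar p\,v_\chi .
\end{equation}
This is the causal diamond of the interval $\hat I=[\bar p\,x_L,\bar p\,x_R]$. For $n=1$, \eqref{depth} and \eqref{diamond} give $w_1,w_2=O(1/s)$.

\subsubsection{Admissible saddles}\label{adm}

Some saddles have to be discarded. Take free fermions at $t=0$ and restrict \eqref{sigma} to $u_i=v_i$. Subadditivity, applied to the complement of $\chi\cup I$ and to $\chi\cup I$ itself, gives
\[
\F\leq2\sum_{k=0}^n\log u_{2k,2k+1},\qquad \F\leq2\log2B+2\sum_{k=1}^n\log u_{2k-1,2k}.
\]
Hence $\sigma\to-\infty$ when any two points meet, and $\sigma$ has a maximum at distinct points. By the symmetry $u\leftrightarrow v$ this maximum solves \eqref{saddle}. Its value is at most
\[
2n\max_{[0,B^2]}G+2(n+1)\log\frac{2B}{n+1}+2\log\frac{\Omega_\chi}\epsilon ,
\]
which tends to $-\infty$ as $n\to\infty$. The unrestricted minimum does not exist.

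At large $n$ these endpoints are far closer to each other than the cutoff, and $\sigma_m$ has stopped being an entropy. A true entropy obeys the Araki--Lieb inequality. We call a saddle \emph{admissible} if
\begin{equation}\label{AL}
\sigma_m(\chi\cup I)\geq|\sigma_m(\chi)-\sigma_m(I)|-\tfrac14\sigma_A .
\end{equation}
This discards a saddle only if the matter term violates Araki--Lieb by more than a quarter of the classical area term. For free fermions we shall see in Section~\ref{ffpage} that it is enough to discard the attached saddles.

An admissible saddle has
\begin{equation}\label{lower}
\sigma\geq\tfrac34\sigma_A+|\sigma_\emptyset-\sigma_m(I)| .
\end{equation}
If it is attached, or if $n\geq2$, we have shown that $\sigma_A\geq4s-O(1)$. Then
\begin{equation}\label{three}
\sigma\geq3s-O(1).
\end{equation}
If it is detached with $n=1$, then $\sigma_A=2s+O(1)$ and $\sigma_m(I)=\log(u_{12}v_{12})+2\ell+O(1)$. For it to have $\sigma\leq\sigma_\emptyset$, \eqref{lower} requires $\sigma_m(I)\geq\frac32s-O(1)$. This is the violation of the Bekenstein area bound noted in \cite{HJS}. Since $\ell\leq s/20$, it implies
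\begin{equation}\label{long}
u_{12}v_{12}\geq e^s .
\end{equation}

\subsection{Entanglement entropy for two disjoint intervals}\label{two}

Now let $n=1$, with no symmetry imposed. We have $\F=\log(u_{01}v_{01}u_{23}v_{23})-\I$, and the equations for $x_2$ are
\begin{equation}\label{n1}
g_2v_2=\frac{1-J_u}{u_{23}}-\frac{J_u}{u_{12}},\qquad g_2u_2=\frac{1-J_v}{v_{23}}-\frac{J_v}{v_{12}} .
\end{equation}
Let $p_*$ be the smallest positive root of
\begin{equation}\label{pstar}
B^2G'(B^2p_*^2)\,p_*(1-p_*)=1 .
\end{equation}
By \eqref{mu} it exists and is at most $2/(\mu\lambda)$, so $p_*=(1+O(1/s))/\lambda$. The point $p_*x_R$ solves \eqref{n1} with $J_u=J_v=0$, and it is the usual late-time extremal surface \cite{AMM,He}. We parametrise
\[
x_2=(p\,u_\chi,\;p_*Q\,v_\chi),\qquad x_1=-(p_*\tilde Q\,v_\chi,\;\tilde p\,u_\chi),\qquad\delta=e^{-2\tau}/p_* .
\]
With $h=p_*B^2g_2$, the equations \eqref{n1} become
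\begin{equation}\label{fixed}
hQ=\frac{1-J_u}{1-p}-\frac{\delta J_u}{\tilde Q+\delta p},\qquad
hp=\frac{p_*(1-J_v)}{1-p_*Q}-\frac{J_v}{Q+\delta\tilde p},
\end{equation}
and the cross ratio is
\[
\eta_u=\frac{\delta(1-p)(1-p_*\tilde Q)}{(1+p_*\delta)(\tilde Q+\delta p)} .
\]
The equations for $x_1$, and $\eta_v$, follow by exchanging $(p,Q,J_u)$ with $(\tilde p,\tilde Q,J_v)$.

\subsubsection{Existence and value of the saddle}\label{exist}

Consider the box
\[
\mathcal B:\qquad|p|,|\tilde p|\leq\tfrac18,\qquad|Q-1|,|\tilde Q-1|\leq\tfrac12 .
\]
By (iii) there is a $\delta_0\in(0,1]$ with $j(3\delta_0)\leq1/30$. Let $\delta\leq\delta_0$. On $\mathcal B$ we have $h=1+O(1/s)$, both $Q+\delta\tilde p$ and $\tilde Q+\delta p$ are at least $3/8$, and $\eta_u,\eta_v\leq3\delta$. The right-hand sides of \eqref{fixed} then lie in $[0.75,1.15]$ and $[-0.09,0.09]$ respectively. Dividing them by $h$, and doing the same for $x_1$, defines a continuous map of $\mathcal B$ into itself. By Brouwer's theorem, \emph{there is a detached saddle in $\mathcal B$ whenever $\delta\leq\delta_0$.}

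To evaluate it, write $\sigma=f(p,Q)+f(\tilde p,\tilde Q)-\I+2\log(\Omega_\chi/\epsilon)$, where
\[
f(p,Q)=G(B^2p_*pQ)+\log[B^2(1-p)(1-p_*Q)] .
\]
On $\mathcal B$, $f$ equals a constant plus $pQ+\log(1-p)$, up to terms that are $O(1/s)$ together with their first two derivatives. The gradient $(Q-1/(1-p),\,p)$ of the leading part has a Lipschitz inverse, and hence so does $\nabla f$. Moreover $\nabla f(p_*,1)=0$ by \eqref{pstar}.

On $\mathcal B$ we also have $\nabla\I=O(j)$, with $j=j(3\delta)$. Any saddle in $\mathcal B$ is therefore within $O(j)$ of the point $p=\tilde p=p_*$, $Q=\tilde Q=1$. Moving it to that point changes both $f$ and $\I$ by $O(j^2)$. Thus
\begin{equation}\label{value}
\sigma=\sigma_\infty-\I(\eta_*,\eta_*)+O\big(j(4\eta_*)^2\big),\qquad
\eta_*=\frac{(1-p_*)^2}{4p_*\cosh^2\kappa t}=\delta\,(1+O(1/s)),
\end{equation}
where
\begin{equation}\label{plateau}
S_\infty=\frac c6\sigma_\infty=\frac c3\Big[G(B^2p_*^2)+\log\frac{B^2(1-p_*)^2\,\Omega_\chi}\epsilon\Big],\qquad \sigma_\infty=2s+4\ell+O(1).
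\end{equation}
These saddles are admissible. Indeed $\sigma_m(\chi\cup I)=4\ell+O(1)$ and $\sigma_m(\chi)-\sigma_m(I)=2\log s+O(1)$, while $\sigma_A/4=s/2+O(1)$.

\subsubsection{There is no other long island}\label{unique}

We now show that \emph{a detached saddle with $n=1$ that obeys \eqref{long} lies in $\mathcal B$, and that it can exist only when $\delta=O(e^{-s})$.}

By \eqref{diamond}, $u_{12}$ and $v_{12}$ are at most $2\bar pv_\chi$. So \eqref{long} gives $\delta=O(e^{-s})$. Next, \eqref{force} bounds $v_2$ from above and $v_1$ from below:
\[
\mu s\,v_{12}\leq\frac1{u_{23}}+\frac1{u_{01}}\leq\frac{u_{03}}{u_{01}u_{23}}=\frac1{\eta_uu_{12}} .
\]
The same holds with $u$ and $v$ exchanged. Hence $\eta_u,\eta_v\leq e^{-s}$, and $J_u,J_v=o(1)$.

From \eqref{diamond} we have $u_{23}/u_{12}=\eta_uu_{03}/u_{01}\leq3\eta_u$, and likewise $v_{01}/v_{12}\leq3\eta_v$. Multiplying the first equation of \eqref{n1} by $u_{23}$ gives
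\[
hQ(1-p)=1+o(1).
\]
In particular $v_2>0$. It follows that $v_2/v_{23}=O(1/s)$ and $v_2/v_{12}\leq v_{02}/v_{12}\leq1+3\eta_v$. Multiplying the second equation of \eqref{n1} by $v_2$ then gives
\[
hpQ=o(1).
\]
Since $w_2=O(1/s)$, we have $h=1+O(1/s)$. Therefore $Q=1+o(1)$ and $p=o(1)$. The same argument applies to $x_1$, so the saddle is in $\mathcal B$.

\subsection{The Page curve}\label{page}

Define $t_P$ by $S_\emptyset(t_P)=S_\infty$, that is,
\begin{equation}\label{tP}
2\cosh\kappa t_P=B(1-p_*)^2\,e^{G(B^2p_*^2)} .
\end{equation}
If $\delta>\delta_0$, then $\sigma_\emptyset=2\ell+O(\log s)$. If $\delta\leq\delta_0$, there is an admissible saddle with $\sigma=\sigma_\infty+O(1)$. The minimum is thus at most $2.2\,s+O(1)$ at all times. By \eqref{three}, it is never attained on an attached or disconnected island.

Any other admissible saddle with $\sigma\leq\sigma_\emptyset$ obeys \eqref{long}. By Section~\ref{unique} it lies in $\mathcal B$ and has $\delta=O(e^{-s})$, so its value is \eqref{value}, which is $\sigma_\infty+o(1)$. This is impossible for $t\leq t_P-1/\kappa$, when $\sigma_\emptyset\leq\sigma_\infty-1$. At later times $\delta\leq\delta_0$, and the saddle in $\mathcal B$ exists. We have proved the following.

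\medskip\noindent{\bf Result 1.} {\it For any CFT obeying {\rm(i)--(iii)} and $s$ large enough, the minimum over all admissible saddles is
\begin{equation}\label{main}
S(\chi)=\begin{cases}S_\emptyset(t),&t\leq t_P-1/\kappa,\\[1mm]
\min\Big\{S_\emptyset(t),\ S_\infty-\dfrac c6\,\I(\eta_*,\eta_*)+O\big(c\,j(4\eta_*)^2\big)\Big\},&t\geq t_P-1/\kappa .\end{cases}
\end{equation}
It is attained on the empty set or on a single interval in $\mathcal B$.}
\medskip

In the second line $\eta_*=O(s\,e^{-2s})$, so the corrections to the plateau are non-perturbative in $\BH/c$.

\section{Invariance}

The saddle equations contain more information than \eqref{force}, because the matter entropy is M\"obius covariant. We use two generators of this symmetry.

\subsection{Dilatations and the first island}\label{dil}

Consider a detached saddle with any $n\geq1$. Let $\M=\F(I)+\F(\chi)-\F(\chi\cup I)$ be the mutual information between the island and the radiation. Then \eqref{saddle} reads
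\[
g_iv_i=-\partial_{u_i}\F(I)+\partial_{u_i}\M .
\]
Both $u_i$ and $v_i$ increase with $i$, so there is a $\bar u\in[u_1,u_{2n}]$ with $(u_i-\bar u)v_i\geq0$ for all $1\leq i\leq 2n$. Multiply by $u_i-\bar u$ and sum. Under a dilatation of $u$ about $\bar u$, $\F(I)$ changes by $n$ times the logarithm of the scale factor. The quantity $\M$ is invariant if $x_L$ and $x_R$ move as well. Hence
\begin{equation}\label{sumrule}
n\leq(u_R-\bar u)(-\partial_{u_R}\M)+(\bar u-u_L)\,\partial_{u_L}\M .
\end{equation}

Both derivatives correspond to enlarging $\chi$ to some $\chi'$. The island lies in the diamond of $\hat I$, and strong subadditivity gives
\[
\F(\chi'\cup\hat I)+\F(\chi\cup I)\leq\F(\chi'\cup I)+\F(\chi\cup\hat I).
\]
So the right-hand side of \eqref{sumrule} can only grow if $I$ is replaced by $\hat I$.

Let $\hat u_1,\hat u_2$ be the $u$ coordinates of the ends of $\hat I$, and let $d_L=\hat u_1-u_L$ and $d_R=u_R-\hat u_2$. For $\hat I$ we have $\M=\I(\rho,\rho)$, with
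\[
\rho=\frac{(\hat u_2-\hat u_1)(u_R-u_L)}{d_Ld_R}=\frac{4\bar p\cosh^2\tau}{(1-\bar p)^2}.
\]
Taking the derivatives,
\begin{equation}\label{count}
n\leq J_u(\rho,\rho)\Big[1+\frac{\hat u_2-\bar u}{d_R}+\frac{\bar u-\hat u_1}{d_L}\Big]\leq(1+\rho)\,j(\rho).
\end{equation}
By (iii) the right-hand side is less than $1$ for $\rho<\rho_0$, where $\rho_0>0$ depends only on the CFT. For free fermions $\rho_0=1$. Combining this with Section~\ref{exist} gives the next statement.

\medskip\noindent{\bf Result 2.} {\it For any CFT obeying {\rm(i)--(iii)} there is a constant $C$ such that, for $s$ large enough, no detached saddle exists for $2\kappa t<\log\lambda-C$, whatever its number of components. At least one exists for all $2\kappa t>\log\lambda+C$.}

\subsection{Free fermion islands are connected}\label{conn}

For the entropy \eqref{ff} the saddle equations are
\begin{equation}\label{ffeq}
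g_iv_i=\sum_{k\neq i}\frac{(-1)^{i-k}}{u_i-u_k},\qquad g_iu_i=\sum_{k\neq i}\frac{(-1)^{i-k}}{v_i-v_k},
\end{equation}
where $k$ runs from $0$ to $2n+1$. We move the first component with the conformal Killing vector that fixes $x_L$ and $x_R$. Its components are
\[
\xi(u)=(u-u_L)(u_R-u),\qquad\bar\xi(v)=(v-v_L)(v_R-v).
\]
Multiply the first equation of \eqref{ffeq} by $\xi(u_i)$ and add the cases $i=1,2$. The terms $k=0$ and $k=2n+1$ give $(-1)^i(u_R-u_L)$, which cancels in the sum. The terms $k=1,2$ give $-\frac12[\xi'(u_1)+\xi'(u_2)]$, because $\xi$ is quadratic. The other components give $\sum_{l=2}^n[\Psi(u_{2l-1})-\Psi(u_{2l})]$, where
\[
\Psi(u)=\frac{\xi(u_2)}{u-u_2}-\frac{\xi(u_1)}{u-u_1}=u_{12}\Big[1+\frac{u-u_L}{u-u_1}\cdot\frac{u_R-u}{u-u_2}\Big].
\]
On $(u_2,u_R)$ both fractions in the bracket are positive and strictly decreasing. So this last contribution is positive if $n\geq2$.

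Now add the corresponding relation for $v$, and use
\[
v\,\xi(u)+u\,\bar\xi(v)=(u+v)(B^2-uv),\qquad\xi'(u)+\bar\xi'(v)=-2(u+v).
\]
For $n\geq2$ we obtain
\begin{equation}\label{push}
\sum_{i=1,2}(u_i+v_i)\big[g_i(B^2-w_i)-1\big]>0 .
\end{equation}
On a detached saddle $w_i\leq\bar p^2B^2$, so the square brackets are positive by \eqref{mu}. Since $u_i+v_i$ increases with $i$, \eqref{push} forces $u_2+v_2>0$.

The reflection $(u,v)\to(-v,-u)$ maps detached saddles to detached saddles. Applying the same argument to the reflected island gives $u_{2n-1}+v_{2n-1}<0$. This contradicts $2n-1>2$. Hence \emph{every detached saddle has $n=1$.} Physically, the components attract each other through their mutual information, and the area term also pulls them towards the centre, so nothing can hold them apart.

\subsection{The birth of the island}\label{birth}

For free fermions we can now find the constant in Result 2. In this subsection we rescale all coordinates by $\sqrt s$ and put $a=\sqrt\lambda\,e^{-\tau}$. The radiation ends at $x_R=(a,\lambda/a)$. As $s\to\infty$ at fixed $a$, the equations \eqref{ffeq} with $n=1$ become
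\begin{equation}\label{limit}
\begin{aligned}
v_2&=\frac1{a-u_2}-\frac1m,&\qquad v_1&=\frac1m-\frac1{a-u_1},\\
-u_1&=\frac1{a+v_1}-\frac1{\bar m},&\qquad-u_2&=\frac1{\bar m}-\frac1{a+v_2},
\end{aligned}
\end{equation}
where $m=u_{12}$ and $\bar m=v_{12}$. On compact sets of configurations the corrections are $O(1/s)$, as are their first derivatives.

Set $a-u_2=\theta m$ and $a+v_1=\bar\theta\bar m$, with $\theta,\bar\theta>0$. Subtracting the two equations in each row gives
\[
m\bar m=\varphi(\theta)=\varphi(\bar\theta),\qquad\varphi(\theta)=\frac1\theta+\frac1{1+\theta}-2 .
\]
Since $\varphi'<0$, we have $\theta=\bar\theta$. The two equations in the right column then give $am=a\bar m=1-2\theta$. So the solution is automatically symmetric, $0<\theta<1/2$, and
\begin{equation}\label{quartic}
a^2=Y(\theta)=\frac{\theta(1+\theta)(1-2\theta)^2}{1-2\theta^2},\qquad
u_2v_2=-\frac{\theta(1-\theta)}{1-2\theta^2}.
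\end{equation}
On $(0,1/2)$, $Y'$ has the sign of $1-4\theta-6\theta^2+4\theta^3+8\theta^4$. This polynomial is decreasing there and vanishes at $\theta_*\simeq0.2008$. The maximum of $Y$ is
\[
Y_*=Y(\theta_*)\simeq0.0939\simeq1/10.65 .
\]

For $a^2<Y_*$ there are two solutions. The same elimination applied to the linearised equations shows that a solution is non-degenerate when $Y'(\theta)\neq0$. By the implicit function theorem both solutions persist at large finite $s$, uniformly for $a^2$ in compact subsets of $(0,Y_*)$. Small values of $a^2$ are covered by Section~\ref{exist}, because $\delta=a^2(1+O(1/s))$.

Conversely, fix $\varepsilon>0$ and suppose that detached saddles with $a^2\geq Y_*+\varepsilon$ existed along a sequence $s\to\infty$. They have $n=1$ by Section~\ref{conn}, and $a\leq1+o(1)$ by \eqref{count}. By \eqref{diamond} their rescaled coordinates are bounded, with $a-u_i\geq a/2$ and $a+v_i\geq a/2$. The saddle equations then bound $1/m$ and $1/\bar m$. A subsequence converges to a solution of \eqref{limit} with $a^2>Y_*$, which is impossible.

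\subsection{The free fermion Page curve}\label{ffpage}

It remains to remove the condition \eqref{AL}. After Section~\ref{conn}, we need only show that a detached saddle with $n=1$ and $\sigma\leq\sigma_\emptyset$ obeys \eqref{long}. We return to the unscaled coordinates and put
\[
Z=s\,u_{12}v_{12},\qquad K=\frac{u_{12}}{u_{23}},\qquad\bar K=\frac{v_{12}}{v_{01}} .
\]
By \eqref{diamond}, $u_{12}/u_{01}$ and $v_{12}/v_{23}$ are $O(1/s)$. Also $g_i=s+O(1)$. So \eqref{ffeq} gives
\[
s\,v_1u_{12}=\frac1{1+K}+O(1/s),\qquad s\,v_2u_{12}=K-1+O\big((1+K)/s\big).
\]
Subtracting, we find $K\leq2Z+3$. By reflection, $-s\,u_2v_{12}=1/(1+\bar K)+O(1/s)$ and $\bar K\leq2Z+3$.

If $Z\leq1$, then both $s\,v_1u_{12}$ and $-s\,u_2v_{12}$ exceed $1/7$. Multiplying them and using \eqref{depth},
\[
\frac1{49Z}\leq-s\,u_2v_1\leq-s\,w_2\leq\frac1\mu .
\]
So in every case $Z$ is bounded below by a positive constant. It follows that
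\[
\M=\log[(1+K)(1+\bar K)]+O(1/s)\leq2\log Z+O(1),
\]
and therefore
\[
\sigma-\sigma_\emptyset=G(w_1)+G(w_2)+\log(Z/s)-\M\geq2s-\log(sZ)-O(1).
\]
Thus $\sigma\leq\sigma_\emptyset$ implies \eqref{long}, and the argument of Section~\ref{page} applies. We collect the conclusions of the last three subsections.

\medskip\noindent{\bf Result 3.} {\it For free fermions and $s$ large enough, every detached saddle is a single interval. There is none before, and at least one after, the time
\begin{equation}\label{tstar}
t_*=\frac1{2\kappa}\Big[\log\frac{6\BH B^2}{c\,Y_*}+o(1)\Big],\qquad \frac1{Y_*}\simeq10.65 .
\end{equation}
The minimum over the empty set and all detached saddles is \eqref{main}, with no admissibility condition. Its island branch is $S_\infty-\frac c3\eta_*+O(c\,\eta_*^2)$.}

\section{Some Remarks}

For LST we have $B^2=y_2^2-1$, and our results take the form
\begin{align}
S(t)-S(0)&=\frac c3\log\cosh\frac t{\sqrt Nl_s},\qquad t\leq t_P-\sqrt Nl_s,\label{lstS}\\
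t_P&=\sqrt Nl_s\Big[\frac{6\BH}c+\log\frac{B\sqrt Nl_s}\epsilon-\frac1\lambda+O(s^{-2})\Big]\simeq\frac{6V_5\,\mathcal E}{(2\pi)^4c\,l_s^4}\,N,\\
S_\infty&=2\BH+\frac c3\log\frac{Nl_s^2B^2}{\epsilon^2y_2}-\frac{c^2}{18\BH B^2}+O(c/s^2).
\end{align}
The plateau and the leading term of $t_P$ have the form known from the symmetric calculation \cite{He}. What is new is that they give the true minimum, with the error stated in \eqref{main}.

The suppression found in \cite{Tal} is therefore both stronger and longer-lived than was shown there. For $t\ll\sqrt Nl_s$ the entropy grows as $ct^2/(6Nl_s^2)$, which is of order $1/N$ rather than $1/\sqrt N$. The law \eqref{lstS} then persists up to $t_P\propto N$. The island does exist long before the Page time, as suggested in \cite{Tal}, but it has no effect on the entropy until then. The decoupling limit is not needed for the suppression, since $\kappa\leq1/(\sqrt Nl_s)$ for every $r_0$.

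The absence of real extrema at early times, stated in \cite{Tal,KKT}, is correct for detached saddles, and Result 2 extends it to islands of any shape. It fails for attached saddles, as Section~\ref{adm} shows.

Equation \eqref{quartic} also exhibits complex saddles of the kind anticipated in \cite{AHMST,Tal}. Shortly before $t_*$ its two roots are complex conjugates, and they persist at large finite $s$ because $G$ is analytic. At $t_*$ they merge, at $w\simeq-0.17/s$, and become real. So the island is born behind the horizon, although its endpoints end up outside, at $w=B^2p_*^2$. A similar emergence from the interior was found for finite radiation intervals in JT gravity \cite{HKLT}.

Finally, all our statements concern the island formula for the eternal black hole with two-dimensional conformal matter, which is the setting of \cite{Tal}. We have not derived that formula, nor included greybody factors or massive modes. The newborn island has proper length of order $1/(\kappa\sqrt s)$, so $t_*$ is a property of the two-dimensional description. For a general CFT we have shown that admissible disconnected islands never dominate, but not that they are absent.

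\section{Some generalizations}

The proofs used only the following facts about the background:
\begin{itemize}
\item $\alpha$ is increasing, with $\alpha(0)=\alpha'(0)=1$ and $\alpha(B^2)\geq4$;
\item $\alpha$ and $\log\Omega$ are twice continuously differentiable on an interval $[-w_0,B^2]$ with $w_0>0$;
\item $G'\geq\mu s$ for some $\mu>0$, wherever $s\alpha\geq1$ and $w\leq B^2$.
\end{itemize}
Results 1--3 hold for every static two-sided black hole with these properties. We give two examples.

The first is the wrapped five-brane background \cite{CNP} considered in \cite{Tal}. Its Einstein frame metric is
\[
ds^2\propto y\Big[-(1-y^{-4})\,dt^2+\frac{4Nl_s^2\,dy^2}{y^2(1-y^{-4})}+ds_8^2\Big],
\]
with $ds_8^2$ independent of $y$. Here $\kappa=1/(\sqrt Nl_s)$, $\alpha=y^4=1+w$ and $\Omega^2\propto(1+w)^{-3/4}$. Hence $G'=s-3/(8\alpha)\geq5s/8$, and \eqref{lstS} again holds up to the Page time.

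The second is the four-dimensional Schwarzschild black hole in the s-wave approximation \cite{HIM}. Here $w=2(y-1)e^{y-1}$, $\alpha=y^2$ and $\Omega^2\propto e^{-y}/y$. Hence
\[
G'=e^{1-y}\Big[s-\frac{1+y}{4y^2}\Big]\geq\tfrac12e^{1-y_2}\,s .
\]

Across this class the growth of the entropy before the Page time depends on the background only through $\kappa$. This identifies the family of backgrounds whose existence was suggested in \cite{Tal}: the large-N suppression occurs precisely when the surface gravity vanishes as $N\to\infty$.

\end{document}
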